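\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\stat}[1]{\medskip\noindent{\sc #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{center}{\large\bf
ON RAD\'O'S THEOREM FOR CR FUNCTIONS\\
IN ARBITRARY CODIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}[t]{11cm}{\small
{\sc Abstract.} Let $M$ be a ${\cal C}^\infty$ locally embeddable CR
manifold of any CR dimension and any codimension, and let $P\subset\C$ be
a closed polar set, for instance $P=\{0\}$. We prove that a continuous
function $f:M\to\C$ which is CR outside $f^{-1}(P)$ is CR on all of $M$.
No assumption is made on the Levi form or on the CR orbits of $M$, nor on
the size of $f^{-1}(P)$. Consequently, every locally integrable structure
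has the Rad\'o property.}
\end{minipage}
\end{center}

\bigskip

Much of what is known about continuous CR functions on a smooth CR
manifold $M$ rests on three facts. 1. They are local uniform limits of
polynomials (\cite{BT}). 2. They can be recognized on each CR orbit
separately (\cite{J}, \cite{MP2}). 3. They extend holomorphically to
wedges when $M$ is a single orbit (\cite{TR}, \cite{TU}, \cite{ME},
\cite{J}). This article concerns functions which are only known to be CR
where they do not vanish.

Rad\'o's classical theorem says that a continuous function which is
holomorphic off its zero set is holomorphic. Rosay and Stout proved the
analogue for CR functions on strictly pseudoconvex hypersurfaces
(\cite{RS}), and the theory for hypersurfaces was developed further by
Alexander (\cite{A}) and Chirka (\cite{C}). Hounie and Tavares treated
the solutions of a locally solvable vector field (\cite{HT}). To the best
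of our knowledge, the question has remained open for CR manifolds of
codimension at least two, even for the class of real analytic manifolds
of finite type, and hence also for general locally integrable structures.

We answer it affirmatively for all smooth locally embeddable CR
manifolds. The plan comes from the work of Merker and Porten on CR
meromorphic mappings (\cite{MP}, Section 5). To remove a closed set $E$,
they extend the function to a wedge over $M\setminus E$ and push $M$ into
this wedge, keeping $E$ fixed. The function thereby becomes holomorphic
near the rest of the manifold, and small analytic discs can be used. In
their setting $E$ has small Hausdorff measure, so that most discs avoid
it. A zero set need not be thin in that sense. What replaces thinness
here is that the powers $f^k$ fail to be CR by an amount which decreases
faster than any geometric sequence. We use this twice: first to obtain
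the wedge over $M\setminus E$, and then, after the deformation, to extend
$f$ along discs whose boundaries run through $E$.

Section 4 contains the statements, a fuller account of earlier work and
the applications. It can be read first.

\sect{1. CR orbits and wedges.} This section collects the known results
that we use. Smooth means ${\cal C}^\infty$, and all CR manifolds are
smooth and locally embeddable. For local questions we may therefore take
$M$ to be a generic submanifold of $\C^N$, of CR dimension $m\geq1$ and
codimension $n=N-m\geq0$. Put $dZ=dz_1\wedge\dots\wedge dz_N$. A
continuous function $u$ on $M$ is CR when
$\int_Mu\,d\psi\wedge dZ=0$ for every smooth compactly supported
$(m-1)$-form $\psi$. By the theorem of Baouendi and Treves (\cite{BT}),
such a function is locally a uniform limit of holomorphic polynomials. In
particular, a polynomial in $u$ is again CR.

The {\it CR orbit} of a point is the set of points joined to it by
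piecewise smooth curves tangent to the complex tangent bundle $T^cM$. An
orbit is a smooth immersed CR submanifold of CR dimension $m$
(\cite{SU}). One calls $M$ {\it globally minimal} if it has only one
orbit.

\stat{1.1. Theorem.} (\cite{J}, \cite{MP2}; see also the introduction of
\cite{MP}). {\it A continuous function on $M$ is CR if and only if its
restriction to every CR orbit is CR.}

\medskip
Let $n\geq1$. A {\it wedge at} $p\in M$ is a set ${\cal W}=B+\Gamma$,
where $B$ is a small connected neighborhood of $p$ in $M$, and $\Gamma$
is the intersection of a small ball about $0$ with an open convex cone of
$\C^N$ whose closure meets $T_pM$ only at $0$. The wedge has {\it
direction} $\eta$ if a positive multiple of $\eta$ lies in $\Gamma$. We
say that $u$ {\it extends} to ${\cal W}$ if $u|_B$ has a continuous
extension to ${\cal W}\cup B$ which is holomorphic in ${\cal W}$. The
extension is unique, by the boundary uniqueness theorem for generic
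edges.

\stat{1.2. Theorem.} ({\sc Tr\'epreau, Tumanov, Merker, J\"oricke};
\cite{TR}, \cite{TU}, \cite{ME}, \cite{J}). {\it Let $M$ be generic and
globally minimal, with $n\geq1$. At each point of $M$ there is a wedge
${\cal W}$ to which all continuous CR functions on $M$ extend.}

\medskip
The extension $\tilde u$ of $u$ satisfies
\begin{equation}\label{max}
\sup_{\cal W}|\tilde u|\leq\sup_M|u|.
\end{equation}
Indeed, if $|c|>\sup_M|u|$, then $1/(u-c)$ is CR. Its extension is an
inverse of $\tilde u-c$, so $\tilde u$ omits $c$.

The direction of extension can be read on the FBI transform. For
$s\in\C^N$ write $s^2=\sum s_j^2$, and for $\zeta$ near the real space
write $\langle\zeta\rangle=(\zeta^2)^{1/2}$. Let $X\subset M$ be an
$N$-dimensional submanifold through $0$ such that
\begin{equation}\label{flat}
|\im Z|\leq{\textstyle\frac12}\min(|\re Z|,|\re Z|^2),\qquad Z\in X.
\end{equation}
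Let $\chi$ be a smooth compactly supported function on $X$, equal to $1$
near $0$. For $\kappa>0$, put
$$
{\cal F}u(z,\zeta)=\int_X
e^{i\zeta\cdot(z-Z)-\kappa\langle\zeta\rangle(z-Z)^2}\chi u\,dZ.
$$

\stat{1.3. Theorem.} ({\sc Baouendi-Chang-Treves}, \cite{BCT}; see also
\cite{BCH}, Chapter V). {\it Let $u$ be a continuous CR function near $0$
and let $\eta\in\C^N\setminus T_0M$. Suppose that for all large $\kappa$
and every unit vector $\xi\in\R^N$ with $\xi\cdot\im\eta\leq0$, there is
an estimate
$$
|{\cal F}u(z,\zeta)|\leq Ce^{-c|\zeta|},\qquad c>0,
$$
for $z$ near $0$ in $\C^N$ and $\zeta$ in a complex conic neighborhood of
$\xi$. Then $u$ extends to a wedge at $0$ with direction $\eta$.}

\medskip
Under (\ref{flat}) and for large $\kappa$, the part of $X$ outside any
neighborhood of $0$ makes an exponentially small contribution. Thus the
choice of $\chi$ is immaterial, and $u$ may be any continuous function on
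the support of $\chi$ which agrees with the given one near $0$.

\sect{2. Gaussian integrals and almost CR functions.} Near any of its
points, after an affine change of coordinates, $M$ is parametrized by
$$
Z(x,t)=x+i\,(t,\varphi(x,t)),\qquad x\in\R^N,\ t\in\R^m,
$$
where $\varphi$ takes values in $\R^n$, $\varphi(0)=0$ and
$d\varphi(0)=0$. After a dilation, $M$ contains the compact piece
$$
Q=\{Z(x,t):\ |x|\leq3,\ |t|\leq1\},
$$
and $\varphi$ extends to all $x\in\R^N$ with compact support and with
${\cal C}^2$ norm at most $\varepsilon_0$. Here $\varepsilon_0$ is a
small constant depending only on $N$. We call this a {\it chart}, and we
put
$$
Q'=\{Z(x,t):\ |x|<1/10,\ |t|<1/10\},\qquad X_t=\{Z(x,t):\ x\in\R^N\}.
$$
We write $\|u\|$ for the supremum of $|u|$ on $Q$.

Fix a smooth $\chi(x)$, equal to $1$ for $|x|\leq1$ and supported in
$|x|<2$, with $0\leq\chi\leq1$. Following \cite{BT}, for $\tau\geq1$ set
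$$
g_\tau(s)=(\tau/\pi)^{N/2}e^{-\tau s^2},\qquad
G^t_\tau u(z)=\int_{X_t}g_\tau(z-Z)\,\chi u\,dZ.
$$
This is an entire function of $z$. Two points of the same leaf $X_t$
satisfy
\begin{equation}\label{gauss}
|g_\tau(Z(x_0,t)-Z(x,t))|\leq\tau^{N/2}e^{-\tau|x-x_0|^2/2},
\end{equation}
so that $|G^t_\tau u|\leq C\|u\|$ on $X_t$. If $S$ is a polynomial,
Stokes' formula allows us to replace $X_t$ by $\R^N$, which gives
\begin{equation}\label{poly}
\int_{X_t}g_\tau(z-Z)S(Z)\,dZ=\sum_{j\geq0}
\frac{\Box^jS(z)}{j!\,(4\tau)^j},\qquad
\Box=\sum\partial^2/\partial z_l^2 .
\end{equation}

For a CR function, $G^t_\tau u$ is nearly independent of $t$. We need a
version of this fact which allows an exceptional set.

\stat{2.1. Lemma.} {\it Let $E\subset Q$ be closed and let $V$ be a
neighborhood of $E$ in $Q$. If $u$ is continuous on $Q$ and CR outside
$E$, then for $z\in Q'$, $|t|,|t_1|<1/10$ and $\tau\geq1$,
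$$
|G^t_\tau u(z)-G^{t_1}_\tau u(z)|\leq
Ce^{-\tau/4}\|u\|+C_Ve^{2\tau}\sup_V|u|.
$$
The constant $C$ depends only on the chart, and $C_V$ only on the chart,
$E$ and $V$.}

\medskip
{\it Proof.} Choose a smooth $\theta$ with $0\leq\theta\leq1$, vanishing
near $E$ and equal to $1$ outside a compact subset of $V$. Let $\Sigma$
be the union of the leaves $X_{t'}$ for $t'$ in the segment $[t_1,t]$.
Then
$$
\Big(\int_{X_t}-\int_{X_{t_1}}\Big)g_\tau(z-Z)\,\chi\theta u\,dZ
=\pm\int_\Sigma g_\tau(z-Z)\,u\;d(\chi\theta)\wedge dZ.
$$
If $u$ is a polynomial, this is Stokes' formula. The general case follows
by a partition of unity on the support of $\chi\theta$ and local
polynomial approximation.

On $\Sigma\cap Q$ we have $\re(z-Z)^2\geq-1$, and on the support of
$d\chi$ we have $\re(z-Z)^2\geq1/2$. Hence the term containing
$\theta\,d\chi$ is at most $C\tau^{N/2}e^{-\tau/2}\|u\|$. The term
containing $\chi\,d\theta$ and the two integrals of
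$g_\tau\chi(1-\theta)u$ are carried by $V$. They are at most
$C_V\tau^{N/2}e^\tau\sup_V|u|$. This proves Lemma 2.1.

\smallskip
{\it Remark.} Let $p_1=Z(x_1,t_1)\in Q'$. The matrix $Z_x(x_1,t_1)$
differs from the identity by $O(\varepsilon_0)$. Therefore (\ref{gauss})
and Lemma 2.1 remain true when the Gaussians are formed in the
coordinates
\begin{equation}\label{centre}
z\longmapsto Z_x(x_1,t_1)^{-1}(z-p_1).
\end{equation}
In these coordinates $p_1=0$, and the leaf $X_{t_1}$ satisfies
(\ref{flat}).

\sect{3. Polar sets and analytic discs.} Let $P\subset\C$ be a nonempty
compact polar set. It is totally disconnected and has connected
complement. By Evans' theorem (\cite{R}), $P$ carries a probability
measure $\mu$ whose potential $U(w)=\int\log|w-a|\,d\mu(a)$ equals
$-\infty$ exactly on $P$. The function $e^U$ is continuous on $\C$, and
$U$ is harmonic outside $P$. Choose $a_1,a_2,\dots\in P$ such that
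$k^{-1}\sum_{j\leq k}\delta_{a_j}\to\mu$ weakly, and put
$$
q_0=1,\qquad q_k(w)=(w-a_1)\cdots(w-a_k).
$$
For $P=\{0\}$ these are the powers $w^k$, and the reader may keep this
case in mind.

\stat{3.1. Lemma.} {\it For each $\varepsilon>0$ there is a neighborhood
of $P$ on which $|q_k|\leq\varepsilon^k$ for all large $k$.}

\medskip
{\it Proof.} For $L$ large, Dini's theorem shows that the continuous
function $\int\max(\log|w-a|,-L)\,d\mu(a)$ is less than
$\log\varepsilon-1$ on $P$, hence on a compact neighborhood of $P$. On
this neighborhood it is, by equicontinuity, the uniform limit of
$k^{-1}\sum_{j\leq k}\max(\log|w-a_j|,-L)$. These sums dominate
$k^{-1}\log|q_k|$, which proves Lemma 3.1.

\medskip
Let $\Delta$ be the unit disc and let ${\cal A}\subset{\cal C}(b\Delta)$
be the disc algebra. We also regard the elements of ${\cal A}$ as
functions on $\overline\Delta$. The next proof uses two familiar devices:
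the exponential of a logarithmic integral, as in Harvey and Lawson
(\cite{HL}), and the subharmonicity of maxima over pairs of points in a
fiber, as in Wermer (\cite{W}).

\stat{3.2. Proposition.} {\it Let $\phi\in{\cal C}(b\Delta)$. If
${\rm dist}\,(q_k(\phi),{\cal A})^{1/k}\to0$, then $\phi\in{\cal A}$.}

\medskip
{\it Proof.} Choose $e_k\in{\cal C}(b\Delta)$ with
$q_k(\phi)-e_k\in{\cal A}$ and $\sup|e_k|^{1/k}\to0$. Since
$|q_k(c)|\geq{\rm dist}\,(c,P)^k$, the series
$$
r(c)=\sum_{k\geq0}\frac{e_k}{q_{k+1}(c)}
$$
defines a holomorphic function on $\C\setminus P$ with values in
${\cal C}(b\Delta)$. Fix a large $c_0>0$. For $|c|\geq c_0/2$, Newton's
expansion $(c-\phi)^{-1}=\sum_kq_k(\phi)/q_{k+1}(c)$ shows that
$(c-\phi)^{-1}-r(c)\in{\cal A}$. On the universal cover of
$\C\setminus P$, define
\begin{equation}\label{Phi}
\Phi(c)=\frac{c-\phi}{c_0-\phi}\,\exp\Big(-\int_{c_0}^cr\Big).
\end{equation}
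Along paths in $\{|c|\geq c_0/2\}$, this is the exponential of the
integral of $(c-\phi)^{-1}-r(c)$. It is therefore an invertible element
of ${\cal A}$ there. As ${\cal A}$ is a closed subspace, analytic
continuation gives $\Phi(c)\in{\cal A}$ everywhere.

Continuation along a loop $\gamma$ based at $c_0$ multiplies $\Phi$ by
$\exp(-\int_\gamma r)$. This factor is a value of $\Phi$ over $c_0$, and
so is its inverse, which corresponds to the reversed loop. Hence the
factor is invertible in ${\cal A}$. It follows that for each
$\zeta\in\overline\Delta$, the zeros of $c\mapsto\Phi(c)(\zeta)$ in
$\C\setminus P$ and their multiplicities do not depend on the branch.
They lie in $\{|c|<c_0\}$ and can accumulate only on $P$. For
$\zeta\in b\Delta$, formula (\ref{Phi}) shows that there is one simple
zero $\phi(\zeta)$ if $\phi(\zeta)\notin P$, and no zero otherwise.

Let $\sigma(\zeta)$ be the maximum of $e^{U(c_1)+U(c_2)}$ over pairs of
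zeros, counted with multiplicity, and put $\sigma(\zeta)=0$ if there is
no pair. Since $e^U$ vanishes on $P$, Hurwitz's theorem shows that
$\sigma$ is continuous on $\overline\Delta$. Near a point of $\Delta$
where $\sigma>0$, only finitely many zeros compete for the maximum.
Outside a discrete set, they are locally holomorphic functions of
$\zeta$. Hence $\log\sigma$ is subharmonic where it is finite. Since
$\sigma=0$ on $b\Delta$, we get $\sigma\equiv0$.

There is thus at most one zero $\tilde\phi(\zeta)$, and it is simple. It
exists on a relatively open set $D\subset\overline\Delta$. The function
$\tilde\phi$ is bounded and continuous on $D$, holomorphic in
$D\cap\Delta$, and equal to $\phi$ on $D\cap b\Delta$. If $D$ is empty,
then $\phi(b\Delta)\subset P$, so $\phi$ is constant. Otherwise, put
$v=e^{U(\tilde\phi)}$ on $D$ and $v=0$ elsewhere. Then $v$ is continuous
on $\overline\Delta$, and $\log v$ is subharmonic in $\Delta$ and not
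identically $-\infty$. Consequently $\Delta\setminus D$ is polar and
$b\Delta\setminus D$ has length zero. So $\tilde\phi$ extends to a
bounded holomorphic function on $\Delta$, with boundary values $\phi$
almost everywhere. As $\phi$ is continuous, it belongs to ${\cal A}$.
This proves Proposition 3.2.

\medskip
We also need a Morera type lemma. It is well known, and we include the
argument.

\stat{3.3. Lemma.} {\it Let $u$ be continuous on $Q'$. If
$u\circ A|_{b\Delta}\in{\cal A}$ for every analytic disc $A$ with
$A(b\Delta)\subset Q'$, then $u$ is CR near $0$.}

\medskip
{\it Proof.} Write $z=(z',z'')\in\C^m\times\C^n$ and let ${\bf e}_j$ be a
basis vector of $\C^m$. Solve Bishop's equation by the implicit function
theorem in ${\cal C}^{1/2}(b\Delta)$. For $p\in M$ near $0$ and small
real $r$, this gives discs $A_{p,r}$ attached to $M$, smooth in $(p,r)$,
with
$$
A'_{p,r}(\zeta)=p'+r\zeta{\bf e}_j,\qquad
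\re A''_{p,r}(0)=\re p'',\qquad A_{p,0}\equiv p.
$$
Let $v(p)\in T^c_pM$ be the vector with $v'={\bf e}_j$. The disc
$\partial_rA_{p,r}|_{r=0}-\zeta v(p)$ has its boundary in the totally
real space $T_pM\cap\{z'=0\}$. So it is constant, and the normalization
makes it zero.

For fixed $\zeta\in b\Delta$, the maps $p\mapsto A_{p,r}(\zeta)$ thus
form a smooth family of local diffeomorphisms of $M$, starting at the
identity. Its velocity is $\zeta L_j+\bar\zeta\,\overline{L}_j$, where
$L_j$ is the $(1,0)$ vector field corresponding to $v$. By assumption,
$$
\int_0^{2\pi}e^{i\vartheta}\,u(A_{p,r}(e^{i\vartheta}))\,d\vartheta=0.
$$
Differentiating at $r=0$, in the sense of distributions in $p$, gives
$\overline{L}_ju=0$. The fields $\overline L_1,\dots,\overline L_m$ span
$T^{0,1}M$, which proves Lemma 3.3.

\sect{4. Rad\'o's theorem on CR manifolds.} The starting point of the
subject is the following result.

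\stat{Theorem.} ({\sc Rosay-Stout}, \cite{RS}). {\it A continuous
function on a smooth strictly pseudoconvex hypersurface which is CR
outside its zero set is CR.}

\medskip
Further results for hypersurfaces are due to Alexander (\cite{A}) and to
Chirka (\cite{C}), who dispenses with pseudoconvexity and treats mappings
as well. On a hypersurface one can work in a one-sided neighborhood and
apply the classical theorem there. In higher codimension one has at best
a wedge, and singularities may leave it through its sides.

In another direction, one says that a system of complex vector fields has
the {\it Rad\'o property} if every continuous function which solves the
homogeneous equations outside its zero set solves them everywhere.

\stat{Theorem.} ({\sc Hounie-Tavares}, \cite{HT}). {\it A smooth locally
solvable vector field has the Rad\'o property.}

\medskip
This was later extended to locally solvable structures of corank one.
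Local solvability is a restrictive condition: it already fails for the
Lewy operator. The removal theorems of \cite{MP} and \cite{MP2} do hold
in any codimension, but they concern sets of small Hausdorff measure or
subsets of submanifolds. Our main result has neither kind of hypothesis.

\stat{4.1. Theorem.} {\it Let $M$ be a smooth locally embeddable CR
manifold and let $P\subset\C$ be a closed polar set. If $f:M\to\C$ is
continuous on $M$ and CR on $M\setminus f^{-1}(P)$, then $f$ is CR on
$M$.}

\medskip
{\it Remark.} Suppose $P=\{0\}$. If $f$ is H\"older continuous, a high
power of $f$ vanishes to second order on $f^{-1}(0)$, and a cutoff shows
at once that this power is CR. For a function which is merely continuous,
no single power can be treated in this way.

\smallskip
{\it Remark.} Theorem 4.1 concerns scalar functions on ${\cal C}^\infty$
manifolds. It does not contain the results on mappings, or on
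hypersurfaces of low regularity, in the works quoted above.

\step{Applications.} A {\it locally integrable structure} is a smooth
subbundle ${\cal V}$ of the complexified tangent bundle of a manifold,
whose annihilator is locally spanned by differentials of smooth
functions. Its solutions are the functions annihilated by the sections of
${\cal V}$.

\stat{4.2. Theorem.} {\it Every locally integrable structure has the
Rad\'o property. More generally, a continuous function $f$ which is a
solution outside $f^{-1}(P)$, with $P$ closed and polar, is a solution.}

\medskip
{\it Proof.} We use a device of Marson (\cite{MA}). In suitable local
coordinates $(x,t)\in\R^N\times\R^m$, the structure has first integrals
$Z_j=x_j+i\phi_j(x,t)$ and is spanned by fields
$L_k=\partial_{t_k}+\sum_jb_{kj}\partial_{x_j}$ (\cite{BCH}, Chapter I).
The map $(x,t,s)\mapsto(Z(x,t),s+it)$, where $s\in\R^m$, is an embedding
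onto a generic submanifold of $\C^{N+m}$. The $(0,1)$ fields of this
submanifold are spanned by the $L_k-i\partial_{s_k}$. A function of
$(x,t)$ alone is therefore CR exactly when it is a solution, and
Theorem 4.1 applies.

\stat{4.3. Corollary.} {\it Let $M$ be globally minimal and let
$D\subset M$ be open and not dense. If $f$ is continuous on
$\overline D$, CR in $D$ and zero on $bD$, then $f\equiv0$. In
particular, the zero set of a nonzero continuous CR function never
disconnects $M$.}

\medskip
{\it Proof.} The extension of $f$ by zero is CR, by Theorem 4.1. The
support of a CR function is a union of CR orbits (\cite{T}, Chapter II),
and here it is not all of $M$. So it is empty. For the last assertion,
let $D$ be a component of the complement of the zero set.

\stat{4.4. Corollary.} {\it Let $M$ be generic and globally minimal, with
$n\geq1$, and let $E$ be the zero set of a bounded continuous CR function
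$f\not\equiv0$. Let ${\cal W}=B+\Gamma$ be a wedge given by Theorem 1.2.
For each bounded continuous CR function $g$ on $M\setminus E$, there is a
bounded holomorphic function on ${\cal W}$ with boundary values $g$ on
$B\setminus E$.}

\medskip
{\it Proof.} The functions $fg^j$, set equal to zero on $E$, are CR by
Theorem 4.1. Let $F_j$ be their extensions to ${\cal W}$. Since $f$ has
full support, $F_0\not\equiv0$. The quotient $G=F_1/F_0$ satisfies
$F_0G^j=F_j$. By (\ref{max}), $|F_0|\,|G|^j\leq\sup|f|\,(\sup|g|)^j$.
Letting $j\to\infty$ gives $|G|\leq\sup|g|$ where $F_0\neq0$, so $G$ is
holomorphic by Riemann's theorem.

\sect{5. Removal of the set $f^{-1}(P)$.} We now prove Theorem 4.1, in
five steps. Steps one to three reduce it to the case where $f$ is
holomorphic near the points outside $f^{-1}(P)$. Steps four and five
settle that case.

\step{Step one: Reduction to an open orbit.} We fix $m$ and argue by
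induction on the codimension $n$. The case $n=0$ is classical, and is
also contained in Proposition 5.2 below. Let $n\geq1$. Since the
statement is local, it suffices to prove that $f$ is CR on $Q'$ in a
chart. We may replace $P$ by the compact set $P\cap f(Q)$ and assume that
this is nonempty. Put $E=Q\cap f^{-1}(P)$.

Consider the CR orbits of the manifold $Q'$. An orbit which is not open
is a CR manifold of CR dimension $m$ and of smaller codimension. The
restriction of $f$ to it is CR outside $E$, hence CR by induction. By
Theorem 1.1, it remains to show that $f$ is CR near each point $p$ of an
open orbit ${\cal O}\subset Q'$.

Apply Theorem 1.2 to ${\cal O}$. It gives a wedge ${\cal W}=B+\Gamma$ at
$p$, with $B\subset{\cal O}$. By (\ref{max}),
\begin{equation}\label{hull}
\sup_{\cal W}|G|\leq\sup_{Q'}|G|\qquad\hbox{for every entire function }G.
\end{equation}
Fix $\eta\in\Gamma$. After shrinking $B$, the vector $\eta$ is nowhere
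tangent to $B$.

\step{Step two: Extension outside $E$.} We do not know that
${\cal O}\setminus E$ is globally minimal, so Theorem 1.2 cannot be
applied to $f$. Its conclusion holds nevertheless.

\stat{5.1. Proposition.} {\it At every point $p_1\in B\setminus E$, the
function $f$ extends to a wedge with direction $\eta$.}

\medskip
{\it Proof.} Let $p_1=Z(x_1,t_1)$. We use the coordinates
(\ref{centre}), and write $X=X_{t_1}$ and $G_\tau=G^{t_1}_\tau$. Fix
$\kappa\geq3$ and a unit vector $\xi\in\R^N$ with
$\xi\cdot\im\eta\leq0$. We verify the estimate required by Theorem 1.3.
We may assume that $|\zeta|$ is large.

\smallskip
{\it An estimate for almost CR functions.} Let $u$ be continuous on $Q$
and CR outside $E$, and let $V$ be a neighborhood of $E$. We claim that
\begin{equation}\label{bound}
|G_\tau u|\leq C\|u\|+C_Ve^{2\tau}\sup_V|u|\qquad\hbox{on }X\cup{\cal W}.
\end{equation}
On $X$ this follows from (\ref{gauss}). At a point of $Q'\cap X_t$ it
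follows from (\ref{gauss}) and Lemma 2.1. It then holds on ${\cal W}$ by
(\ref{hull}).

Put $\Theta(Z)=-i\xi\cdot Z-\kappa Z^2$. By (\ref{flat}),
\begin{equation}\label{theta}
\re\Theta(Z)\leq-|Z|^2,\qquad Z\in X.
\end{equation}
As $\Gamma$ is open, it contains a vector $\eta_1$ with
$\xi\cdot\im\eta_1<0$. Take a smooth function $\beta:X\to[0,1]$, with
compact support in $X\cap B$ and equal to $1$ near $0$. For small $s>0$,
consider the contour
$$
Y=\{Z+s\beta(Z)\eta_1:\ Z\in X\}\subset X\cup{\cal W}.
$$
From (\ref{theta}) we get
$$
\re\Theta(Z+s\beta\eta_1)\leq
-{\textstyle\frac12}|Z|^2+s\beta\,(\xi\cdot\im\eta_1+Cs).
$$
We fix $s$ so small that the bracket is negative. Then
$\re\Theta\leq-2c\,(1+|Z|^2)$ on $Y$, for some $c>0$.

Next we express ${\cal F}u$ through $G_\tau u$. Let $L$ be a large
constant, and set
$$
\tau=L|\zeta|,\qquad\lambda=\kappa\langle\zeta\rangle,\qquad
\frac1{\lambda_1}=\frac1\lambda-\frac1\tau,\qquad
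z_*=z-\frac{i\zeta}{2\lambda}.
$$
The exponent in the definition of ${\cal F}u$ equals
$-\zeta^2/(4\lambda)-\lambda(z_*-Z)^2$. Moreover,
$$
g_\lambda(z_*-Z)=\int_Yg_{\lambda_1}(z_*-Z')\,g_\tau(Z'-Z)\,dZ'.
$$
With $\R^N$ in place of $Y$, this is the semigroup law for Gaussians. The
contour may be moved to $Y$ because $\lambda_1+\tau$ has small argument
and $|\im Z'|\leq\frac12|\re Z'|$ at infinity on $Y$. Therefore
$$
{\cal F}u(z,\zeta)=\Big(\frac{\lambda_1}\lambda\Big)^{N/2}
\int_Y\exp\Big(-\frac{\zeta^2}{4\lambda}-\lambda_1(z_*-Z')^2\Big)\,
G_\tau u(Z')\,dZ'.
$$
The exponent here, divided by $|\zeta|$, is a quadratic polynomial in
$Z'$. Its coefficients depend continuously on $(z,\zeta/|\zeta|,1/L)$,
and at $(0,\xi,0)$ it equals $\Theta(Z')$. So we can fix $L$ and a
neighborhood of $(0,\xi)$ for which its real part is at most
$-c\,(1+|Z'|^2)$ on $Y$. With (\ref{bound}), this gives
\begin{equation}\label{fbi}
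|{\cal F}u(z,\zeta)|\leq e^{-c|\zeta|}
\Big(C\|u\|+C_Ve^{2L|\zeta|}\sup_V|u|\Big).
\end{equation}
The constants $c$ and $L$ and the neighborhood do not depend on $u$ or
$V$.

\smallskip
{\it Replacing $f$ by a function which is very small near $E$.} Let
$w_0=f(p_1)\notin P$. Let $S_k$ be the Taylor polynomial of $w/q_k(w)$ at
$w_0$, of degree less than $k$, and put $h_k=q_kS_k$. On a fixed disc
about $w_0$, the functions $w/q_k(w)$ grow at most geometrically in $k$.
Cauchy's inequalities thus give a constant $C_1>1$ such that, for
$k\geq1$,
$$
|h_k|\leq C_1^k\quad\hbox{and}\quad|h_k|\leq C_1^k|q_k|\quad
\hbox{on }f(Q),
$$
and such that $|h_k(w)-w|\leq(C_1|w-w_0|)^k$ on a fixed neighborhood of
$w_0$. Hence there is $r>0$, independent of $k$, with
$$
|f-h_k(f)|\leq e^{-k}\qquad\hbox{on }X\cap\{|Z|\leq r\}.
$$

Choose $\delta>0$ with $\delta\log C_1\leq\frac14\min(c,r^2)$. By
Lemma 3.1, there is a neighborhood $V$ of $E$ on which
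$|q_k(f)|\leq e^{-2Lk/\delta}$ for all large $k$. Given $\zeta$, take
$k=\lceil\delta|\zeta|\rceil$ and $u=h_k(f)$. This function is CR outside
$E$, and (\ref{fbi}) yields
$$
|{\cal F}u(z,\zeta)|\leq Ce^{-c|\zeta|/2}.
$$

Finally, by (\ref{theta}), we may shrink the neighborhood of $(0,\xi)$ so
that the kernel of ${\cal F}$ is bounded on the support of $\chi$ by
$$
\exp\big(|\zeta|\,(\min(\delta/2,r^2/4)-|Z|^2)\big).
$$
Splitting the integral at $|Z|=r$, we obtain
$$
|{\cal F}(f-u)(z,\zeta)|\leq
C\big(e^{-\delta|\zeta|/2}+e^{-r^2|\zeta|/2}\big).
$$
So ${\cal F}f$ decays exponentially. Since $f$ is CR near $p_1$,
Theorem 1.3 applies. This proves Proposition 5.1.

\step{Step three: Deformation of $M$.} We can now carry out the
deformation of \cite{MP}. By Proposition 5.1, the set $B\setminus E$ has
a locally finite cover by open sets $B_j$ with the following property.
There are $s_j>0$ and a holomorphic extension $F_j$ of $f$ to a wedge
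containing all points $z+s\eta$ with $z\in B_j$ and $0<s<s_j$. Decreasing
$s_j$, with $B_j$ relatively compact in $B\setminus E$, we may assume
\begin{equation}\label{close}
|F_j(z+s\eta)-f(z)|\leq{\rm dist}\,(z,E)
\end{equation}
at these points. For $z\in B_j\cap B_l$, boundary uniqueness and analytic
continuation show that $F_j$ and $F_l$ have the same germ at $z+s\eta$,
for $0<s<\min(s_j,s_l)$.

Choose a smooth function $\rho\geq0$ on $B$, small in ${\cal C}^1$ norm,
which vanishes exactly on $E\cap B$ and satisfies $\rho<s_j$ on $B_j$ for
every $j$. A sum of cutoff functions with rapidly decreasing coefficients
will do. For $0<d\leq1$, put
$$
\Psi_d(z)=z+d\rho(z)\eta,\qquad M^d=\Psi_d(B).
$$
After shrinking $B$, this is a smooth generic manifold. Define $f^d$ on
$M^d$ by $f^d=f$ on $E\cap B$ and $f^d=F_j$ on $\Psi_d(B_j)$. By
(\ref{close}), $f^d$ is continuous, and $f^d\circ\Psi_d\to f$ locally
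uniformly as $d\to0$. Near any point where its value is not in $P$, the
function $f^d$ is the restriction of a holomorphic function.

If each $f^d$ is CR, then letting $d\to0$ in
$$
\int_B(f^d\circ\Psi_d)\,d\psi\wedge\Psi_d^*(dZ)=0
$$
shows that $f$ is CR on $B$. Theorem 4.1 is thus reduced to the following
statement, applied to $M^d$ and $f^d$.

\stat{5.2. Proposition.} {\it Let $M$ be generic, let $P$ be compact and
polar, and let $f$ be continuous on $M$. Suppose that near each point
outside $f^{-1}(P)$, the function $f$ is the restriction of a holomorphic
function. Then $f$ is CR.}

\step{Step four: Rapid approximation.} Take a chart at an arbitrary point
of $M$, and put $E=Q\cap f^{-1}(P)$ again. Analyticity outside $E$ gives
the following approximation.

\stat{5.3. Lemma.} {\it Under the assumptions of Proposition 5.2, for
each $\varepsilon>0$ there are entire functions $H_k$ such that}
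$$
\limsup_{k\to\infty}\ \sup_{Q'}|q_k(f)-H_k|^{1/k}\leq11\,\varepsilon.
$$

{\it Proof.} Write $u=q_k(f)$. Choose $C_1\geq1$ such that
$|q_k(w)|\leq C_1^k$ for $|w|\leq\|f\|+1$. By Lemma 3.1, there is a
neighborhood $V$ of $E$ on which $|u|\leq\varepsilon^k$ for all large
$k$. By compactness, there is $R\in(0,1/2)$ such that the ball
$B(z_0,R)\subset\C^N$ about any $z_0\in Q'$ has one of two properties:

\smallskip
(a) $Q\cap B(z_0,R)\subset V$;

(b) $f$ agrees on $Q\cap B(z_0,R)$ with a function $F$, holomorphic in
the ball, such that $|F|\leq\|f\|+1$.

\smallskip\noindent
In case (a), put $S=0$. In case (b), let $S$ be the Taylor polynomial of
$q_k(F)$ at $z_0$, of degree less than $2k$. Let $X_t$ be the leaf
through $z_0$. In both cases $|S(z_0)-u(z_0)|\leq\varepsilon^k$, and
\begin{equation}\label{taylor}
|\chi u(Z)-S(Z)|\leq\varepsilon^k+\big(C_2|Z-z_0|/R\big)^{2k},
\qquad Z\in X_t,
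\end{equation}
where $C_2$ depends only on $C_1$. Indeed, in case (b) the homogeneous
term of degree $j$ is bounded by $C_1^k(|Z-z_0|/R)^j$. For
$|Z-z_0|\leq R/2$ one sums the tail of the series. For $|Z-z_0|\geq R/2$
one bounds $\chi u$ and $S$ separately. Case (a) is immediate.

A single Gaussian integral does not reproduce $S$, so we combine several
of them by Richardson extrapolation. Let $\Lambda\geq2$ be a large
constant. For $0\leq j\leq k$, put
$$
\tau_j=\frac{\Lambda k^2}{k+j},\qquad
c_j=\prod_{\substack{0\leq i\leq k\\ i\neq j}}\frac{k+i}{i-j},\qquad
T^tu=\sum_{j=0}^kc_j\,G^t_{\tau_j}u.
$$
Then $\Lambda k/2\leq\tau_j\leq\Lambda k$, and
$$
\sum_j|c_j|\leq\sum_j\frac{(2k)^k}{j!\,(k-j)!}=\frac{(4k)^k}{k!}\leq11^k.
$$
The $c_j$ are the Lagrange weights which recover the value at $0$ of a
polynomial of degree at most $k$ from its values at the points
$1/\tau_j$. The right side of (\ref{poly}) is such a polynomial in
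$1/\tau$. Hence
$$
\sum_jc_j\int_{X_t}g_{\tau_j}(z_0-Z)S(Z)\,dZ=S(z_0).
$$
We now use (\ref{gauss}), (\ref{taylor}) and the inequality
$|x|^{2k}e^{-\tau|x|^2/4}\leq(4k/\tau)^k$. They give
$$
|T^tu(z_0)-u(z_0)|\leq
C\,11^k\Big(\varepsilon^k+\Big(\frac{C_3}{\Lambda R^2}\Big)^k\Big),
$$
with $C$ and $C_3$ independent of $k$, $\Lambda$ and $z_0$. Fix $\Lambda$
so large that $C_3/(\Lambda R^2)\leq\varepsilon$ and
$C_1e^{-\Lambda/8}\leq\varepsilon$.

It remains to eliminate the dependence on the leaf. With $\Lambda$ now
fixed, apply Lemma 3.1 a second time. It gives a neighborhood $V'$ of $E$
on which $|u|\leq(\varepsilon e^{-2\Lambda})^k$ for all large $k$. By
Lemma 2.1,
$$
|T^tu(z_0)-T^0u(z_0)|\leq11^k\Big(Ce^{-\Lambda k/8}C_1^k
+C_{V'}e^{2\Lambda k}\sup_{V'}|u|\Big)
\leq(C+C_{V'})(11\varepsilon)^k.
$$
The constants do not depend on $k$ or $z_0$. The entire functions
$H_k=T^0u$ therefore have the required property. This proves Lemma 5.3.

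\step{Step five: Extension along all discs.} Let $A$ be any analytic disc
with $A(b\Delta)\subset Q'$. Its boundary may meet $E$ in an arbitrary
set. Put $\phi=f\circ A|_{b\Delta}$. The functions $H_k\circ A$ belong to
${\cal A}$, and $\varepsilon$ is arbitrary in Lemma 5.3. Hence
$$
{\rm dist}\,(q_k(\phi),{\cal A})^{1/k}\longrightarrow0.
$$
By Proposition 3.2, $\phi\in{\cal A}$. By Lemma 3.3, $f$ is CR near the
center of the chart, which was an arbitrary point of $M$.

This proves Proposition 5.2, and with it Theorem 4.1.

\end{document}
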